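\documentclass[reqno,12pt]{amsart}

\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{OP}[theorem]{Open Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cE{\mathcal{E}}

\begin{document}

\title[Cut-off for the Chung--Diaconis--Graham process]
{An elementary proof of cut-off for the Chung--Diaconis--Graham random process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the chain $X_{n+1}=aX_n+b_n$ modulo $q$, with a fixed multiplier
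$a\geq2$ and i.i.d.\ steps $b_n$, and let $H$ be the entropy rate of the same
process on $\Z$. Eberhard and Varj\'u showed with the large sieve that if
$H>\frac12\log a$ then the mixing time is $(1+o(1))H^{-1}\log q$ for almost all
primes $q$ and for almost all $q$ coprime to $a$.

We give a short elementary proof, based on the divisor bound, which handles prime
and composite moduli together. It needs no hypothesis on $H$, and so it also
answers a question of Eberhard and Varj\'u.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\geq2$ and a probability measure $\mu$ on $\Z$ with finite
support, such that $\supp\mu-\supp\mu$ generates $\Z$. Take independent samples
$b_0,b_1,\dots$ from $\mu$, put
\[
  X_0=0,\qquad X_{n+1}=aX_n+b_n,
\]
and write $\mu_n$ for the distribution of $X_n$. We want to know how large $n$
must be for $\mu_n\bmod q$ to be close, in the $l^1$ norm $\|\cdot\|$, to the
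uniform measure $u_q$ on $\Z/q\Z$. The answer involves the entropy rate
\[
  H=\lim_{n\to\infty}\frac{H(\mu_n)}{n},
  \qquad\text{where}\quad H(\nu)=-\sum_x\nu(x)\log\nu(x).
\]
The main earlier results are as follows. The first two concern the model case in
which $a=2$ and $\mu$ is uniform on $\{-1,0,1\}$.
\begin{itemize}
  \item For almost all odd $q$, $1.02\log_2q$ steps are enough
  (Chung--Diaconis--Graham~\cite{CDG}).
  \item For large $q$, $1.004\log_2q$ steps are not enough
  (Hildebrand~\cite{Hil}).
  \item For any $a$ and $\mu$, at least $(1-o(1))H^{-1}\log q$ steps are needed.
  If $H>\frac12\log a$, then $(1+o(1))H^{-1}\log q$ steps are enough for almost
  all primes $q$ and almost all $q$ coprime to $a$
  (Eberhard--Varj\'u~\cite[Theorem~1.1]{EV}).
\end{itemize}
We give a simpler proof of the last result, in the following stronger form.

\begin{theorem}\label{main}
Let $a$ and $\mu$ be as above, and fix $0<\delta<1$.
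\begin{enumerate}[label=(\roman*)]
  \item As $q\to\infty$, uniformly for $Hn\leq(1-\delta)\log q$,
  \[
    \tfrac12\|\mu_n\bmod q-u_q\|=1-o(1).
  \]
  \item Put $Q=e^{(1-\delta)Hn}$. As $n\to\infty$, the estimate
  \[
    \|\mu_n\bmod q-u_q\|=o(1)
  \]
  holds for all but $o(Q)$ of the integers $q\leq Q$ coprime to $a$, and for all
  but $O(Q^{1-c})$ of the primes $q\leq Q$, where $c=c(a,\mu,\delta)>0$.
\end{enumerate}
\end{theorem}

By Chebyshev's estimates there are $\asymp Q/\log Q$ primes up to $Q$, and hence
$\asymp Q$ composite numbers up to $Q$ coprime to $a$. So the exceptions in (ii)
make up a proportion $o(1)$ of either family, and Theorem~\ref{main} contains
\cite[Theorem~1.1]{EV}.

Eberhard and Varj\'u expected the condition $H>\frac12\log a$ to be removable.
Without it they obtained an upper bound twice as large, for most primes in a
logarithmic sense \cite[Theorem~1.2]{EV}. As a test case they asked whether steps
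uniform on $\{0,1\}$ give mixing time $(1+o(1))\log_2q$ for almost all $q$ coprime
to $a$, which their method left open for $a\geq5$ \cite[Open Problem~8.1]{EV}.
Here $H=\log2$, so by Theorem~\ref{main} the answer is yes for every $a$.

To prove (ii), we view $\mu_n$ as the law of $\sum_{i<n}b_ia^i$. We fix a large
integer $L$ and split this sum as $Y+Z$, where $Z$ collects the terms with
$L\mid i$. There are then three steps.
\begin{enumerate}
  \item Removing $Z$ costs little entropy. So, after discarding an event of
  probability $o(1)$, no value of $Y$ has probability above $1/Q$.
  \item Two distinct values of $Y$ are congruent modulo only $e^{o(n)}$ integers
  $q$, by the divisor bound. Hence for most $q\leq Q$ the squares of the Fourier
  coefficients of $Y\bmod q$ sum to at most $e^{o(n)}$.
  \item For most $q\leq Q$, every nontrivial Fourier coefficient of $Z\bmod q$ is
  exponentially small in $n$, as one sees by counting strings of digits in base
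  $a^L$. This outweighs the loss in (2).
\end{enumerate}

The only earlier proofs that we know are the two in \cite{EV}. Both use the large
sieve, and a Shannon--McMillan--Breiman (SMB) theorem with a rate of convergence,
derived from the Efron--Stein inequality. The hard part in both is to control the
divisors of a composite modulus. The first proof does this with a family of
projection operators, a mixing bound valid for all moduli, and results on the
prime factors of a typical integer. The second prunes the measure at about
$(\log n)^2$ scales. We use none of these tools. The gain in (3) is the same at
every nonzero frequency, whatever its denominator, so a single truncation
suffices and no rate is needed in (1). Besides Parseval's identity and basic
properties of entropy, the proof of Theorem~\ref{main} quotes only the law of
large numbers and the divisor bound.

The splitting is borrowed from Shmerkin~\cite{Shm}. He proved absolute continuity
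of typical Bernoulli convolutions by separating every $L$th digit, so that one
factor has full dimension and the other has power Fourier decay. Our proof is an
arithmetic version of his, in which (3) takes the place of the argument of
Erd\H{o}s~\cite{Erd} and Kahane~\cite{Kah}. The individual steps also have
precedents. Fourier coefficients are bounded through digit expansions in
\cite{CDG} and \cite[Section~4]{EV}. Related estimates underlie the theorems of
Dartyge and Mauduit~\cite{DM} and Konyagin~\cite{Kon} on the distribution of
integers with missing digits to most moduli. A collision count is combined with a
bound for the largest Fourier coefficient by Breuillard and
Varj\'u~\cite[Section~3]{BV}, and again in \cite[Section~7]{EV}, where the count
is Gallagher's larger sieve, a version of (2) for primes. In those arguments the
two estimates are applied to consecutive stretches of the walk, each of full
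length, which at least doubles the number of steps. What we add is that the second
estimate can be obtained from a sparse subsequence of the steps, at almost no
cost.

\subsection{Notation}

For a finitely supported measure $\lambda$ we abbreviate $\lambda(\{x\})$ to
$\lambda(x)$, and put $\|\lambda\|=\sum_x|\lambda(x)|$ and
$\|\lambda\|_2^2=\sum_x|\lambda(x)|^2$. If $\lambda$ is a measure on $\Z$, its
Fourier transform is $\wh\lambda(\xi)=\sum_x\lambda(x)e^{-2\pi i\xi x}$.
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{align}
  q\|\lambda\bmod q\|_2^2&=\sum_{r=0}^{q-1}|\wh\lambda(r/q)|^2,\label{parseval}\\
  \|\lambda\bmod q-\lambda(\Z)u_q\|^2&\leq\sum_{r=1}^{q-1}|\wh\lambda(r/q)|^2.
  \label{cs}
\end{align}
If $|\wh\mu(\xi)|=1$ then $\xi(x-y)\in\Z$ for all $x,y\in\supp\mu$. Our assumption
on $\mu$ therefore implies that
\begin{equation}\label{aperiodic}
  |\wh\mu(\xi)|<1\qquad(\xi\notin\Z).
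\end{equation}
The symbols $O$, $o$, $\ll$, $\asymp$ have their usual meanings. They may depend
on $a$, $\mu$ and the other fixed parameters, but never on $q$.

\subsection{Organization of the paper}

Section~\ref{sc:SMB} proves the entropy facts we need, and Section~\ref{sc:lower}
deduces Theorem~\ref{main}(i). Step (3) is carried out in
Section~\ref{sc:decay}, and Theorem~\ref{main}(ii) is proved in
Section~\ref{sc:divisor}. Section~\ref{sc:OP} lists two remaining questions.

\section{SMB via subadditivity}\label{sc:SMB}

Reversing the order of the steps shows that $\mu_n$ is the law of
\[
  W_n=\sum_{i=0}^{n-1}b_ia^i.
\]
For a finitely valued random variable $U$ with law $\lambda$, define the random
variable $I(U)=-\log\lambda(U)$, whose mean is $H(\lambda)$. If $U$ and $V$ are
independent then $\P(U+V=u+v)\geq\P(U=u)\P(V=v)$, so
\begin{equation}\label{subadd}
  I(U+V)\leq I(U)+I(V).
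\end{equation}
In particular, if $V$ is a sum of $m$ of the terms $b_ia^i$, then
\begin{equation}\label{few}
  I(V)\leq\kappa m,\qquad\text{where}\quad
  \kappa=\max_{x\in\supp\mu}\log\frac1{\mu(x)}.
\end{equation}

Let us recall why $H$ exists and satisfies
\[
  0<H\leq\log a.
\]
Taking means in \eqref{subadd} shows that $H(\mu_n)$ is subadditive, so the limit
exists. The upper bound holds because $|W_n|\ll a^n$. For the lower bound, let
$a^\ell$ exceed the diameter of $\supp\mu$. The steps $b_i$ with $\ell\mid i$ and
$i<n$ are then determined by $W_n$ and the remaining steps, so
$H(\mu_n)\geq(n/\ell)H(\mu)$.

The next lemma is a weak form of the SMB theorem of Derriennic~\cite{Der} and
Kaimanovich and Vershik~\cite{KV}. We include the standard subadditivity proof.

\begin{lemma}\label{SMB}
As $n\to\infty$, $I(W_n)/n\to H$ in probability.
\end{lemma}

\begin{proof}
Put $D_n=I(W_n)/n-H$, so that $\E D_n\to0$. Fix $\ell\geq1$, and cut $W_n$ into
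blocks of $\ell$ consecutive terms, with fewer than $\ell$ terms left over. By
\eqref{subadd} and \eqref{few} we have $I(W_n)\leq T_n+\kappa\ell$, where $T_n$ is
a sum of $\floor{n/\ell}$ independent copies of $I(W_\ell)$. By the law of large
numbers, $T_n/n\to H(\mu_\ell)/\ell$ in $L^1$. Hence the positive part of $D_n$
satisfies
\[
  \limsup_{n\to\infty}\E D_n^+\leq|H(\mu_\ell)/\ell-H|.
\]
Letting $\ell\to\infty$ gives $\E D_n^+\to0$, and so
$\E|D_n|=2\E D_n^+-\E D_n\to0$.
\end{proof}

\section{The lower bound}\label{sc:lower}

Theorem~\ref{main}(i) follows from Lemma~\ref{SMB} as in \cite[Section~3]{EV}.
Since $\mu_{n+1}$ is the convolution of $\mu_n$ with a probability measure,
$\|\mu_n\bmod q-u_q\|$ is nonincreasing in $n$. We may therefore take
$n=\floor{(1-\delta)H^{-1}\log q}$, which tends to infinity with $q$. The set
\[
  S=\{x:\mu_n(x)\geq e^{-(1+\delta)Hn}\}
\]
has at most $e^{(1+\delta)Hn}\leq q^{1-\delta^2}$ elements, and $\mu_n(S)=1-o(1)$
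by Lemma~\ref{SMB}. Comparing the two measures on $S\bmod q$ gives
\[
  \tfrac12\|\mu_n\bmod q-u_q\|\geq\mu_n(S)-q^{-\delta^2}=1-o(1).
\]

\section{Fourier decay for most moduli}\label{sc:decay}

In this section we fix an integer $A\geq25$, which will later be a power of $a$.
Put $B=A/5$ and
\[
  F_k(\xi)=\prod_{j=0}^{k-1}|\wh\mu(A^j\xi)|.
\]
We first show that $F_k$ is large at far fewer than $B^k$ of the fractions with
denominator at most $B^k$. Most denominators then have no such fraction at all.

\begin{lemma}\label{count}
There is $\theta_0\in(0,1)$ such that, for every $k\geq1$, at most $2(4B/5)^k$
rationals $\xi\in[0,1)$ with denominator at most $B^k$ satisfy
$F_k(\xi)>\theta_0^k$.
\end{lemma}

\begin{proof}
For each digit $d\in\{0,\dots,A-1\}$, let $w_d\leq1$ be the maximum of $|\wh\mu|$
on $[d/A,(d+1)/A]$. By \eqref{aperiodic}, $w_d<1$ unless $d$ is $0$ or $A-1$.
Choose $K\geq1$ so large that $\sum_dw_d^K\leq3$, and put $\theta_0=(3/4)^{1/K}$.

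If the base-$A$ expansion of $\xi$ begins $0.d_1\dots d_k$, then
$F_k(\xi)\leq w_{d_1}\cdots w_{d_k}$. Since
\[
  \sum_{d_1,\dots,d_k}(w_{d_1}\cdots w_{d_k})^K\leq3^k,
\]
at most $4^k$ strings of digits have $w_{d_1}\cdots w_{d_k}>\theta_0^k$. Each
string corresponds to an interval of length $A^{-k}$. Distinct rationals with
denominator at most $B^k$ differ by at least $B^{-2k}$, so the number of them in
such an interval is at most
\[
  1+B^{2k}A^{-k}=1+(B/5)^k\leq2(B/5)^k.\qedhere
\]
\end{proof}

\begin{corollary}\label{decay}
For every $\eps>0$ there are $\theta\in(0,1)$ and a set $\cE$ of integers greater
than $1$ with the following properties.
\begin{enumerate}[label=(\alph*)]
  \item We have $\sum_{s\in\cE}1/s\leq\eps$. Moreover
  $|\cE\cap[1,x]|\ll x^{1-\eta}$ for $x\geq1$, where $\eta=\log_B(5/4)\in(0,1)$.
  \item If $q\leq B^m$ is coprime to $A$ and has no divisor in $\cE$, then
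  \[
    F_m(r/q)^2\leq\theta^m\qquad(0<r<q).
  \]
\end{enumerate}
\end{corollary}

\begin{proof}
For an integer $s>1$ put $k(s)=\ceil{\log_Bs}$. For $\theta_0\leq\theta<1$, let
$\cE_\theta$ be the set of $s>1$ such that
\[
  F_{k(s)}(r/s)>\theta^{k(s)}\quad\text{for some $r$ coprime to $s$.}
\]
By Lemma~\ref{count}, $\cE_\theta$ has at most $2(4B/5)^k=2B^{(1-\eta)k}$ elements
in $(B^{k-1},B^k]$. Summing over $k$, we find that
$|\cE_\theta\cap[1,x]|\ll x^{1-\eta}$ and that $\sum_{s\in\cE_\theta}1/s$
converges. As $\theta$ increases to $1$ the sets $\cE_\theta$ decrease, and by
\eqref{aperiodic} their intersection is empty. Hence
$\sum_{s\in\cE_\theta}1/s\to0$, and (a) holds for $\cE=\cE_\theta$ once $\theta$
is close enough to $1$.

For (b), let $s$ be the denominator of $r/q$ in lowest terms, and let $k=k(s)$.
Then $s>1$, $s\notin\cE$ and $k\leq m$. As $s$ is coprime to $A$, every fraction
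$A^{ik}r/q$ also has denominator $s$ in lowest terms. Therefore
\[
  F_m(r/q)\leq\prod_{i=0}^{\floor{m/k}-1}F_k(A^{ik}r/q)
  \leq\theta^{k\floor{m/k}}\leq\theta^{m/2}.\qedhere
\]
\end{proof}

\section{The divisor argument}\label{sc:divisor}

We now prove Theorem~\ref{main}(ii). Let $\tau(h)$ be the number of positive
divisors of $h$. The divisor bound \cite[Theorem~315]{HW} states that
$\tau(h)\ll_\gamma h^\gamma$ for every $\gamma>0$. It enters through the following
lemma.

\begin{lemma}\label{collisions}
Let $Q,N\geq1$. Let $\nu$ be a nonnegative measure on $\Z\cap[-N,N]$ of total mass
at most $1$, with $\nu(x)\leq1/Q$ for all $x$. Then
\[
  \sum_{q\leq Q}\|\nu\bmod q\|_2^2\leq1+\max_{1\leq h\leq2N}\tau(h).
\]
\end{lemma}

\begin{proof}
The left side equals
\[
  \sum_{x,y}\nu(x)\nu(y)\,|\{q\leq Q:q\text{ divides }x-y\}|.
\]
The terms with $x=y$ contribute at most $Q\sum_x\nu(x)^2\leq1$. In every other
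term the number of $q$ is at most $\tau(|x-y|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Fix an integer $L$ so large that, with $A=a^L$,
\[
  A\geq25,\qquad A^\delta\geq5,\qquad \kappa/L\leq\delta H/2.
\]
Put $B=A/5$ and $m=\ceil{n/L}$. Since $H\leq\log a$,
\begin{equation}\label{range}
  Q\leq a^{(1-\delta)n}\leq A^{(1-\delta)m}\leq B^m.
\end{equation}
Write $W_n$ as the sum of the independent random variables
\[
  Y=\sum_{\substack{0\leq i<n\\ L\nmid i}}b_ia^i
  \qquad\text{and}\qquad
  Z=\sum_{j=0}^{m-1}b_{jL}A^j.
\]
The law $\sigma$ of $Z$ satisfies $|\wh\sigma|=F_m$.

By \eqref{subadd} and \eqref{few},
\[
  I(Y)\geq I(W_n)-\kappa m\geq I(W_n)-\delta Hn/2-\kappa.
\]
So by Lemma~\ref{SMB} we have $I(Y)\geq(1-\delta)Hn=\log Q$ with probability
$1-o(1)$. In other words, if we delete from the law of $Y$ every atom of mass
greater than $1/Q$, the remaining measure $\nu$ has total mass $t=1-o(1)$. The
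measure $\mu_n-\nu*\sigma$ is nonnegative and has mass $1-t$. Hence, writing
\[
  \Delta(q)=\|(\nu*\sigma)\bmod q-tu_q\|,
\]
we have for every $q$
\begin{equation}\label{truncate}
  \|\mu_n\bmod q-u_q\|\leq2(1-t)+\Delta(q).
\end{equation}

Fix $\eps>0$, and take $\theta$ and $\cE$ from Corollary~\ref{decay}. Let $G$ be
the set of $q\leq Q$ that are coprime to $a$ and have no divisor in $\cE$. By
\eqref{range}, Corollary~\ref{decay}(b) applies to each $q\in G$. Together with
\eqref{cs} and \eqref{parseval}, it gives
\[
  \Delta(q)^2\leq\sum_{r=1}^{q-1}|\wh\nu(r/q)|^2F_m(r/q)^2
  \leq\theta^mq\|\nu\bmod q\|_2^2.
\]
We sum over $G$, using Lemma~\ref{collisions} with $N\ll a^n$ and then the divisor
bound. Since $\theta<1$ and $L$ are fixed, there is $c>0$ such that for all large
$n$
\[
  \sum_{q\in G}\Delta(q)^2\leq\theta^{n/L}\,Q\,e^{o(n)}\leq Q^{1-3c}.
\]
Thus $\Delta(q)\leq Q^{-c}$ for all but at most $Q^{1-c}$ elements $q$ of $G$. For
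these $q$, \eqref{truncate} yields
\begin{equation}\label{final}
  \|\mu_n\bmod q-u_q\|\leq2(1-t)+Q^{-c}=o(1).
\end{equation}

It remains to count the moduli outside $G$, using Corollary~\ref{decay}(a). A
prime $q\leq Q$ outside $G$ either divides $a$ or lies in $\cE$, so there are
$O(Q^{1-\eta})$ such primes. Taking $\eps=1$, say, proves the assertion about
primes. The number of all $q\leq Q$ that are coprime to $a$ and lie outside $G$ is
at most $\sum_{s\in\cE}Q/s\leq\eps Q$. So, by \eqref{final}, once $n$ is large in
terms of $\eps$ we have $\|\mu_n\bmod q-u_q\|\leq\eps$ for all but at most
$2\eps Q$ of the integers $q\leq Q$ coprime to $a$. As $\eps$ was arbitrary, the
theorem follows.
\end{proof}

\section{Open problems}\label{sc:OP}

Our proof sets aside a small fixed proportion of the steps, so it locates the
mixing time only to within $o(\log q)$. On the other hand, $I(W_n)$ has variance
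$O(n)$ by \cite[Section~2]{EV}. This suggests the following question.

\begin{OP}
For every $a$ and $\mu$, and every $\omega(q)\to\infty$, is the mixing time
$H^{-1}\log q+O(\omega(q)\sqrt{\log q})$ for almost all $q$ coprime to $a$?
\end{OP}

The power saving for primes in Theorem~\ref{main}(ii) does not extend to all
moduli. In the model case the mixing time modulo $2^k-1$ is of order $k\log k$
\cite{CDG}. So for a suitable $k\asymp n/\log n$ every odd multiple of $2^k-1$ is
exceptional, and there are $Q^{1-O(1/\log\log Q)}$ of these up to $Q$.

\begin{OP}
For fixed $\delta,\eps>0$, how many integers $q\leq e^{(1-\delta)Hn}$ coprime to
$a$ satisfy $\|\mu_n\bmod q-u_q\|\geq\eps$?
\end{OP}

\begin{thebibliography}{CDG87}

\bibitem[BV22]{BV}
E.~Breuillard and P.~P. Varj\'u,
\emph{Cut-off phenomenon for the $ax+b$ Markov chain over a finite field},
Probab. Theory Related Fields \textbf{184} (2022), 85--113. arXiv:1909.09053.

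\bibitem[CDG87]{CDG}
F.~R.~K. Chung, P.~Diaconis, and R.~L. Graham,
\emph{Random walks arising in random number generation},
Ann. Probab. \textbf{15} (1987), 1148--1165.

\bibitem[DM00]{DM}
C.~Dartyge and C.~Mauduit,
\emph{Nombres presque premiers dont l'\'ecriture en base $r$ ne comporte pas
certains chiffres},
J. Number Theory \textbf{81} (2000), 270--291.

\bibitem[Der80]{Der}
Y.~Derriennic,
\emph{Quelques applications du th\'eor\`eme ergodique sous-additif},
Ast\'erisque \textbf{74} (1980), 183--201.

\bibitem[EV21]{EV}
S.~Eberhard and P.~P. Varj\'u,
\emph{Mixing time of the Chung--Diaconis--Graham random process},
Probab. Theory Related Fields \textbf{179} (2021), 317--344. arXiv:2003.08117.

\bibitem[Erd40]{Erd}
P.~Erd\H{o}s,
\emph{On the smoothness properties of a family of Bernoulli convolutions},
Amer. J. Math. \textbf{62} (1940), 180--186.

\bibitem[HW08]{HW}
G.~H. Hardy and E.~M. Wright,
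\emph{An introduction to the theory of numbers},
6th ed., Oxford University Press, 2008.

\bibitem[Hil09]{Hil}
M.~Hildebrand,
\emph{A lower bound for the Chung--Diaconis--Graham random process},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1479--1487.

\bibitem[Kah71]{Kah}
J.-P. Kahane,
\emph{Sur la distribution de certaines s\'eries al\'eatoires},
Bull. Soc. Math. France, M\'em. \textbf{25} (1971), 119--122.

\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik,
\emph{Random walks on discrete groups: boundary and entropy},
Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Kon01]{Kon}
S.~Konyagin,
\emph{Arithmetic properties of integers with missing digits: distribution in
residue classes},
Period. Math. Hungar. \textbf{42} (2001), 145--162.

\bibitem[Shm14]{Shm}
P.~Shmerkin,
\emph{On the exceptional set for absolute continuity of Bernoulli convolutions},
Geom. Funct. Anal. \textbf{24} (2014), 946--958. arXiv:1303.3992.

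\end{thebibliography}

\end{document}
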